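\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\age}{age}

\begin{document}
\title{Sections and singularities of log canonical closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to C$ be a rationally connected fibration over a curve and let $D_1,\dots,D_r$ be divisors which are ample on the generic fiber. We give a numerical condition, sharp over $\PP^1$, under which $D_1\cap\dots\cap D_r$ contains a section. Nothing is assumed about singularities or base loci, and the intersection may be a family of Calabi--Yau varieties. We deduce an inequality between the discrepancies of a log canonical closure and the degree of its moduli part. We also show that a finite order automorphism of a Fano manifold with no fixed point on an invariant anticanonical divisor has the same age at all of its fixed points.
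\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\C$, unless a function field is specified. Hacon and Xu \cite{HX13} show that a log canonical family over an open curve can be compactified, and that after a finite base change the new fibers can be taken to be reduced (see also \cite{Birkar12}). This note is about what happens before the base change. We ask when the boundary of such a family has a section, and what the absence of a section says about the singularities of the closure. Our main result is the following.

\begin{theorem}\label{t-main}
Let $f:X\to C$ be a morphism from a smooth projective variety onto a smooth projective curve of genus $\gamma$, whose general fiber is rationally connected of dimension $n\geq 1$. Let $D_1,\dots,D_r$ be effective divisors on $X$ which are ample on the generic fiber, and put $\Lambda=K_{X/C}+\sum D_i$. Assume that
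\begin{enumerate}
\item $-\Lambda$ is pseudo-effective on the generic fiber, and
\item there is a section $\sigma$ of $f$ with $\Lambda\cdot\sigma\leq n(1-\gamma)-r$.
\end{enumerate}
Then $D_1\cap\dots\cap D_r$ contains a section of $f$.
\end{theorem}

The first consequence is that the theorem of Tsen and Lang holds with projective space replaced by any rationally connected manifold.

\begin{corollary}\label{c-tsen}
Let $K$ be the function field of a complex curve and $F$ a smooth projective rationally connected variety over $K$ of positive dimension. If $D_1,\dots,D_r$ are effective ample divisors such that $-(K_F+\sum D_i)$ is big, then $D_1\cap\dots\cap D_r$ has a $K$-point.
\end{corollary}

Over $\PP^1$ the theorem also reaches the Calabi--Yau case, where the intersection need not contain any rational curve in its general fiber.

\begin{corollary}\label{c-cy}
Let $f:X\to\PP^1$ be a morphism from a smooth projective variety whose general fiber is a Fano manifold of dimension $n$. Let $D$ be an effective divisor such that $K_{X/\PP^1}+D$ is numerically equivalent to $\delta$ times a fiber. If $\delta\leq n-1$, then $D$ contains a section. In particular, if $n\geq 3$, then every member of $|-K_X|$ contains a section.
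\end{corollary}

The closures constructed in \cite{HX13} are singular. Their singularities enter through the following numbers.

\begin{defn}\label{d-defect}
Let $(X,\Delta)$ be a log canonical pair, $f:X\to\PP^1$ a projective morphism with connected fibers and smooth generic fiber, and $t_p$ the log canonical threshold of the fiber $X_p$ with respect to $(X,\Delta)$. Let $X'\to X$ be a projective resolution which is an isomorphism on the generic fiber. A section $\sigma$ of $X'\to\PP^1$ meets exactly one component $E_p$ of the fiber over $p$. The \emph{defect} $c_p(\sigma)\geq 0$ is the log discrepancy of $E_p$ with respect to $(X,\Delta+t_pX_p)$.
\end{defn}

\begin{corollary}\label{c-closure}
In the situation of \eqref{d-defect}, assume that $K_X+\Delta\sim_{\Q,\PP^1}0$, that the generic fiber $F$ is a Fano manifold of dimension $n$, and that $\Delta|_F\in|-K_F|$. Let $J$ be the moduli part of the canonical bundle formula. If $\Delta|_F$ has no rational point, then every section $\sigma$ satisfies
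$$\deg J+\sum_{p\in\PP^1}c_p(\sigma)\ \geq\ n.$$
\end{corollary}

For isotrivial families the method gives a statement about automorphisms. Let $g$ be an automorphism of finite order of a manifold and $Z$ a component of its fixed locus. If the eigenvalues of $dg$ along $Z$ are $e^{2\pi i\alpha_j}$ with $0\leq\alpha_j<1$, we put $\age_g(Z)=\sum\alpha_j$.

\begin{theorem}\label{t-age}
Let $F$ be a smooth projective rationally connected variety and $g\neq 1$ an automorphism of finite order. Let $D_1,\dots,D_r$ be $g$-invariant effective ample divisors such that $-(K_F+\sum D_i)$ is pseudo-effective. If $g$ has no fixed point on $D_1\cap\dots\cap D_r$, then any two components $Z$, $Z'$ of the fixed locus satisfy
$$\age_g(Z')+\dim Z'-\age_g(Z)\ \leq\ r-1.$$
\end{theorem}

\begin{corollary}\label{c-age}
Let $F$ be a Fano manifold of dimension $n$ and $g$ an automorphism of finite order with no fixed point on some invariant divisor $D\in|-K_F|$. Then the fixed points of $g$ are isolated and all have the same age $c$. Moreover $c-\frac n2\in 2\Z$, so that $c=\frac n2$ if $n\leq 4$.
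\end{corollary}

\begin{rmk}
When the systems $|D_i|$ are base point free, \eqref{c-tsen} is essentially a consequence of the theorem of Graber, Harris and Starr \cite{GHS03}, by specialization from a general complete intersection; compare \cite{Kollar07} and \cite{HX09}. That argument applies neither to divisors which do not move nor to the Calabi--Yau case. For hypersurfaces in $\PP^1\times\PP^n$, \eqref{c-cy} is the count of coefficients of Tsen and Lang \cite{Lang52}. Rational curves with prescribed behavior along a divisor have recently been studied by Chen and Tseng \cite{CT26}. The proof of \eqref{t-age} relies on the equivariant curves of Tian and Zong \cite{TZ19}.
\end{rmk}

\begin{rmk}
After the recent work on abundance \cite{OAI26}, the main problem left open in the circle of ideas of \cite{HX13} is the termination of arbitrary sequences of flips. It is known for klt pairs with big boundary \cite{Hashizume26}. By \cite{Shokurov04} and \cite{Landi26} it would follow in general from the ascending chain condition for minimal log discrepancies. The present results came out of an attempt at that conjecture, and they fall well short of it: we prove no new case of termination or of the ascending chain condition. Their relation to it is explained in Section 7.
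\end{rmk}

The proofs combine Tsen's count with Mori's idea of degenerating a large family of curves. A family of sections of dimension $N$ has a compactification over which each $D_i$ induces a nef and big line bundle. The condition that a limiting section lies in $D_i$ is the vanishing of a known number of sections of this bundle. If there are at most $N$ conditions in total, then they have a common solution. This is proved in Section 3. In Sections 4 and 5 we compare the number of conditions with the dimension of a family of free sections, and of a family of free equivariant curves. Section 6 contains the proofs of the corollaries, and Section 7 gives examples showing that the bounds are sharp.

\section{Preliminaries}

Our terminology for pairs is that of \cite{KM98}, except that we use log discrepancies. We identify a section of $f:X\to C$ with its image, and we write $\eta$ for the generic point of $C$. Since $f$ is projective, sections of $f$ correspond to rational points of $X_\eta$. They form an open subscheme of the Hilbert scheme of $X$. A morphism $\phi:\PP^1\to F$ to a smooth variety is \emph{very free} if $\phi^*T_F$ is ample. The deformations of such a curve dominate $F$, so it has non-negative degree on every pseudo-effective divisor.

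\subsection{Free sections}
Let $f:X\to C$ be as in \eqref{t-main}. Then $f$ has a section by \cite{GHS03}. The following is the usual smoothing of combs; see \cite[II.7, IV.6]{Kollar96} and \cite[Section 2]{GHS03}.

\begin{lemma}\label{l-comb}
Let $\sigma_0$ be a section of $f$, $C^0\subset C$ a dense open set over which $f$ is smooth, and $k$ an integer. Then there is a section $\sigma$ whose normal bundle satisfies $H^1(C,N_\sigma)=0$ and which is numerically equivalent to $\sigma_0+R_1+\dots+R_q$, where $q\geq k$ and the $R_j$ are very free rational curves in fibers over $C^0$.
\end{lemma}

The bundle $N_\sigma$ has rank $n$ and degree $-K_{X/C}\cdot\sigma$. Hence the space of sections is smooth at such a $\sigma$, of dimension
\begin{equation}\label{e-dim}
-K_{X/C}\cdot\sigma+n(1-\gamma).
\end{equation}

\subsection{Equivariant curves}
Let $G=\langle g\rangle$ be cyclic of order $m>1$. We put $\zeta=e^{2\pi i/m}$ and let $g$ act on $\PP^1$ by $t\mapsto\zeta t$.

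\begin{theorem}[Tian--Zong \cite{TZ19}]\label{t-tz}
Let $G$ act on a smooth projective rationally connected variety $F$, and let $x$, $y$ be fixed points. Then there is a $G$-equivariant very free morphism $\phi:\PP^1\to F$ with $\phi(0)=x$ and $\phi(\infty)=y$.
\end{theorem}

A $G$-linearized line bundle on $\PP^1$ is determined by its degree and by the character of its fiber at $0$.

\begin{lemma}\label{l-inv}
Let $M$ be a $G$-linearized line bundle of degree $d\geq 0$ on $\PP^1$. Suppose that $g$ acts by $\zeta^a$ on the fiber at $0$ and by $\zeta^{-b}$ on the fiber at $\infty$, where $0\leq a,b<m$. Then
$$\dim H^0(\PP^1,M)^G=\frac{d-a-b}{m}+1.$$
\end{lemma}
\begin{proof}
Identify the sections of $M$ with the polynomials of degree at most $d$. The monomial $t^k$ is an invariant section exactly when $k\equiv a \pmod m$. The same computation at $\infty$ shows that this is equivalent to $d-k\equiv b\pmod m$. Thus $m$ divides $d-a-b$. As $d-a-b>-2m$, we have $d-a-b\geq -m$. The invariant monomials are those with $k=a,a+m,\dots,d-b$, and there are none if $d-a-b=-m$.
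\end{proof}

\subsection{Canonical bundle formula}
In the situation of \eqref{c-closure}, the boundary part $B$ and the moduli part $J$ are defined by
$$B=\sum_p(1-t_p)\,p,\qquad K_X+\Delta\sim_{\Q}f^*(K_{\PP^1}+B+J);$$
compare \cite[Section 2.1]{HX13}. We use only these definitions. If $D\in|-K_F|$ has simple normal crossings, then a model $(X,\Delta)$ of $(F,D)$ with $K_X+\Delta\sim_{\Q,\PP^1}0$ is obtained by applying \cite[Theorem 1.1]{HX13} to a log smooth compactification.

\section{Degenerating a family of sections}

This section contains the argument common to both theorems.

\begin{proposition}\label{p-deg}
Let $f:X\to C$ be a morphism from a projective variety onto a smooth projective curve, and let $S^0$ be an irreducible locally closed subvariety of the space of sections of $f$. For $1\leq i\leq r$, let $L_i$ be a line bundle on $X$ which is ample on $X_\eta$, and let $s_i\in H^0(X,L_i)$. Assume that there are line bundles $M_i$ on $C$ and subspaces $V_i\subset H^0(C,M_i)$ such that
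\begin{enumerate}
\item for every $\sigma\in S^0$ there is an isomorphism $\sigma^*L_i\cong M_i$ which carries $\sigma^*s_i$ into $V_i$, and
\item $\dim S^0\geq\sum\dim V_i$.
\end{enumerate}
Then there is a section $\tau$ of $f$ with $\tau^*s_i=0$ for all $i$. If a finite group $G$ acts compatibly on $X$ and $C$, and all the members of $S^0$ are equivariant, then $\tau$ may be chosen to be equivariant.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We construct the limiting sections. Let $S$ be a projective resolution of the closure of $S^0$ in the Hilbert scheme, and let $\Gamma\subset X\times S$ be the corresponding family. It is flat over $S$ with integral generic fiber, so $\Gamma$ is integral. The induced morphism $\rho:\Gamma\to C\times S$ is projective and birational.

For $u\in S$, the curve $\Gamma_u$ has degree $1$ on the fibers of $f$. It therefore has exactly one horizontal component, and this component is a section $\sigma_u$. The other components lie over finitely many points of $C$.

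Let $U\subset C\times S$ be the open set over which the fibers of $\rho$ are finite. It meets every curve $C\times\{u\}$. Since $\Gamma$ is irreducible, the complement of $U$ has codimension at least $2$. By Zariski's main theorem, $\rho$ is an isomorphism over $U$. We obtain a morphism $e:U\to X$ which agrees with $\sigma_u$ on $U\cap(C\times\{u\})$ for every $u\in S$.

In the equivariant case, let $h\in G$. The identity $e(h\cdot c,u)=h\cdot e(c,u)$ holds for general $u$, and hence on all of $U\cap h^{-1}U$. This open set meets every $C\times\{u\}$, so every $\sigma_u$ is equivariant.

\medskip
\textbf{Step 2.} We write down the equations. Since $C\times S$ is smooth and the complement of $U$ has codimension at least $2$, the line bundle $e^*L_i$ extends uniquely to a line bundle $\mathcal L_i$ on $C\times S$, and its sections extend as well. By (1), the morphism $S\to{\rm Pic}(C)$ defined by $\mathcal L_i$ is constant. Hence $\mathcal L_i\cong M_i\boxtimes N_i$ for a line bundle $N_i$ on $S$, and
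$$e^*s_i\in H^0(C,M_i)\otimes H^0(S,N_i).$$
The automorphisms of $M_i$ are scalars, so (1) shows that the value of $e^*s_i$ at a general $u\in S$ lies in $V_i$. Thus $e^*s_i\in V_i\otimes H^0(S,N_i)$. Together these elements give a section $s$ of the vector bundle
$$\mathcal E=\bigoplus_{i=1}^r V_i\otimes N_i$$
on $S$. Since $U$ meets $C\times\{u\}$, we have $s(u)=0$ if and only if $\sigma_u^*s_i=0$ for all $i$. It remains to show that $s$ has a zero.

\medskip
\textbf{Step 3.} We show that each $N_i$ is semi-ample and big. Drop the index $i$. Since $L$ is ample on $X_\eta$, there are an integer $k>0$, a line bundle $A$ on $C$ and sections $x_0,\dots,x_l\in H^0(X,L^{k}\otimes f^*A)$ which have no common zero on $X_\eta$ and embed $X_\eta$ in $\PP^l_{\C(C)}$. Choose a basis $\{v_\beta\}$ of $H^0(C,M^k\otimes A)$ and write
$$e^*x_j=\sum_\beta v_\beta\otimes y_{j\beta},\qquad y_{j\beta}\in H^0(S,N^k).$$
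For each $u\in S$, some $x_j$ is non-zero at $\sigma_u(\eta)$. So the $y_{j\beta}$ have no common zero, and they define a morphism $\psi$ from $S$ to a projective space.

The point $\psi(u)$ determines the sections $\sigma_u^*x_j$ up to a common scalar. It therefore determines $\sigma_u(\eta)\in\PP^l(\C(C))$, and hence $\sigma_u$. Distinct general points of $S$ give distinct sections, so $\psi$ is generically finite onto its image. This proves the claim.

\medskip
\textbf{Step 4.} Let $H$ be an ample divisor on $S$ and put $a=\dim S-{\rm rk}\,\mathcal E$. By (2), $a\geq 0$. A top intersection product of nef and big classes is positive (cf. \cite[1.6.1]{Lazarsfeld04}), so
$$c_{\rm top}(\mathcal E)\cdot H^a=\prod_i c_1(N_i)^{\dim V_i}\cdot H^a>0.$$
Therefore $s$ vanishes at some $u\in S$, and we take $\tau=\sigma_u$.
\end{proof}

\section{Existence of sections}

\begin{proof}[Proof of \eqref{t-main}]
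Let $C^0\subset C$ be a dense open set over which $f$ is smooth and every $D_i$ is relatively ample. By specialization, $-\Lambda$ is pseudo-effective on each fiber over $C^0$. Thus a very free curve $R$ in such a fiber satisfies $\Lambda\cdot R\leq 0$ and $D_i\cdot R\geq 1$. By \eqref{l-comb} we may replace $\sigma$ by a section such that $H^1(C,N_\sigma)=0$,
$$\Lambda\cdot\sigma\leq n(1-\gamma)-r,\qquad\text{and}\qquad l_i:=D_i\cdot\sigma>2\gamma-2\ \text{ for all } i.$$
By formula \eqref{e-dim}, the component $T$ of the space of sections which contains $\sigma$ satisfies
$$\dim T=\sum l_i-\Lambda\cdot\sigma+n(1-\gamma)\ \geq\ \sum(l_i+1).$$

Pulling back the line bundles $L_i=\OO_X(D_i)$ defines a morphism $T\to\prod{\rm Pic}^{l_i}(C)$. Let $S^0$ be an irreducible component of a non-empty fiber, lying over $(M_1,\dots,M_r)$. By the Riemann--Roch theorem,
$$\dim S^0\ \geq\ \sum(l_i+1-\gamma)=\sum h^0(C,M_i).$$
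We now apply \eqref{p-deg} with $V_i=H^0(C,M_i)$ and with $s_i$ an equation of $D_i$.
\end{proof}

\section{Ages of automorphisms}

\begin{proof}[Proof of \eqref{t-age}]
Let $m$ be the order of $g$ and $G=\langle g\rangle$. By \eqref{t-tz} there is an equivariant very free curve $\phi:\PP^1\to F$ with $\phi(0)\in Z$ and $\phi(\infty)\in Z'$. The scheme ${\rm Hom}(\PP^1,F)$ is smooth at $\phi$. Hence so is the fixed locus of $G$ on it, which parametrizes the equivariant maps. Let $S^0$ be the component of this fixed locus through $\phi$. Then $\dim S^0=\dim H^0(\PP^1,\phi^*T_F)^G$.

The Harder--Narasimhan filtration of $\phi^*T_F$ is invariant. Each graded piece is the tensor product of a linearized line bundle of positive degree with a representation of $G$, and this representation is a sum of characters. So $\phi^*T_F$ has an invariant filtration by line bundles of positive degree. These have no $H^1$, and taking invariants is exact. Adding up the contributions given by \eqref{l-inv}, we obtain
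$$\dim S^0=\frac{-K_F\cdot\phi}{m}-\age_g(Z)-\age_{g^{-1}}(Z')+\dim F.$$
Since $\age_g(Z')+\age_{g^{-1}}(Z')=\dim F-\dim Z'$, this becomes
\begin{equation}\label{e-eq}
\dim S^0=\frac{-K_F\cdot\phi}{m}+\age_g(Z')+\dim Z'-\age_g(Z).
\end{equation}

As $D_i$ is invariant, $L_i=\OO_F(D_i)$ has a linearization for which the equation $s_i$ of $D_i$ is an invariant section. For $\phi'\in S^0$, the degree of $\phi'^*L_i$ and the character of its fiber at $0$ do not depend on $\phi'$. Hence $\phi'^*L_i\cong M_i:=\phi^*L_i$ as linearized line bundles, and this isomorphism carries $\phi'^*s_i$ into $V_i:=H^0(\PP^1,M_i)^G$. By \eqref{l-inv},
$$\dim V_i\leq\frac{D_i\cdot\phi}{m}+1.$$

Suppose that $\dim S^0\geq\sum\dim V_i$. Applying \eqref{p-deg} to $F\times\PP^1\to\PP^1$, we find an equivariant morphism $\PP^1\to D_1\cap\dots\cap D_r$, possibly constant. The image of $0$ is then a fixed point of $g$ on $D_1\cap\dots\cap D_r$, contrary to our assumption. Therefore
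$$\dim S^0\ \leq\ \sum\dim V_i-1\ \leq\ \frac1m\sum D_i\cdot\phi+r-1\ \leq\ \frac{-K_F\cdot\phi}{m}+r-1.$$
The last inequality holds because $\phi$ is very free and $-(K_F+\sum D_i)$ is pseudo-effective. Comparing with formula \eqref{e-eq} gives the theorem.
\end{proof}

\section{Proof of Corollaries}

\begin{proof}[Proof of \eqref{c-tsen}]
Choose a smooth projective model $f:X\to C$ of $F$, replace the $D_i$ by their closures, and let $\Lambda=K_{X/C}+\sum D_i$. By \cite{GHS03}, $f$ has a section. The divisor $-\Lambda$ is big on the general fiber, so $\Lambda\cdot R\leq-1$ for every very free curve $R$ in a general fiber. By \eqref{l-comb} there are sections on which $\Lambda$ has arbitrarily negative degree. Thus \eqref{t-main} applies.
\end{proof}

\begin{proof}[Proof of \eqref{c-cy}]
Fano manifolds are rationally connected, so $f$ has a section $\sigma$ by \cite{GHS03}. On the generic fiber, $D$ is numerically equivalent to the anticanonical divisor and is therefore ample. We have $(K_{X/\PP^1}+D)\cdot\sigma=\delta\leq n-1$, and we apply \eqref{t-main} with $r=1$ and $\gamma=0$. If $D\in|-K_X|$, then $\delta=2$.
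\end{proof}

\begin{proof}[Proof of \eqref{c-closure}]
Let $\pi:X'\to X$ be the given resolution and write
$$K_{X'}+D'+\Theta=\pi^*(K_X+\Delta),$$
where $D'$ is the closure of $\Delta|_F$ and $\Theta$ is vertical. Since $X'$ is smooth and $\sigma$ has degree $1$ on each fiber, $E_p$ has multiplicity $1$ in its fiber and $E_p\cdot\sigma=1$. Let $\theta_p$ be the coefficient of $E_p$ in $\Theta$. Then $c_p(\sigma)=1-\theta_p-t_p$, which is zero for all but finitely many $p$. It follows that
$$(K_{X'/\PP^1}+D')\cdot\sigma=\deg J+\sum_p(1-t_p)-\sum_p\theta_p=\deg J+\sum_pc_p(\sigma).$$
The left hand side is an integer. If it were less than $n$, then by \eqref{t-main} the divisor $D'$ would contain a section, and $\Delta|_F$ would have a rational point.
\end{proof}

\begin{proof}[Proof of \eqref{c-age}]
We apply \eqref{t-age} with $r=1$. Taking $Z=Z'$ shows that the fixed points are isolated. Applying the inequality to two fixed points in both orders shows that their ages are equal.

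Since $H^i(F,\OO_F)=0$ for $i>0$, the holomorphic Lefschetz formula \cite{AB68} reads
$$\sum_{g(x)=x}\frac{1}{\det(1-dg_x)}=1.$$
In particular there is a fixed point. For $0<\alpha<1$ we have
$$1-e^{2\pi i\alpha}=2\sin(\pi\alpha)\,e^{\pi i(\alpha-\frac12)}.$$
Thus every term of the sum is a positive multiple of $e^{-\pi i(c-\frac n2)}$, and so $c-\frac n2\in2\Z$. Finally $0<c<n$, so $|c-\frac n2|<2$ when $n\leq4$.
\end{proof}

\section{Remarks on the bounds}

We first check that the inequalities cannot be improved.

\begin{ex}
Let $X=\PP^1\times\PP^n$ and let $D$ be the divisor of bidegree $(n,n+1)$ given by $\sum_{i=0}^n t^ix_i^{n+1}=0$. At a point with coordinates in $\C(t)$, the non-zero terms of this sum have orders at $t=0$ which are distinct modulo $n+1$. Hence $D$ has no section. Here $\delta=n$, so the bounds in \eqref{t-main} and \eqref{c-cy} are sharp. For $n=2$ we have $D\in|-K_X|$, so the last assertion of \eqref{c-cy} requires $n\geq3$.
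\end{ex}

\begin{ex}
Let $F=\PP^{rm-1}$ with coordinates $x_{ij}$, where $1\leq i\leq r$ and $0\leq j<m$. Let $g$ multiply $x_{ij}$ by $\zeta^j$, and put $D_i=\{\sum_jx_{ij}^m=0\}$. Then $K_F+\sum D_i\sim0$. The fixed locus consists of $m$ copies of $\PP^{r-1}$, none of which meets $\bigcap D_i$. So equality can hold in \eqref{t-age} for every $r$.
\end{ex}

\begin{ex}
Ampleness cannot be weakened to nefness in \eqref{t-age}. Let $(F_1,D_1,g_1)$ be as in \eqref{c-age}, and put $F=F_1\times\PP^1$, $D=D_1\times\PP^1$ and $g=(g_1,{\rm id})$. Then $-(K_F+D)$ is nef and $g$ has no fixed point on $D$, but the fixed locus has dimension $1$.
\end{ex}

We end by reading \eqref{c-age} as a statement about closures. Suppose that $(F,D)$ is log canonical and that $g$ has order $m$. Let $g$ act on $\mathbb A^1$ by $t\mapsto\zeta t$, and put
$$(X,\Delta)=(F\times\mathbb A^1,\ D\times\mathbb A^1)/\langle g\rangle\ \longrightarrow\ {\rm Spec}\,\C[t^m].$$
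This is a log canonical closure of the isotrivial family with monodromy $g$. Its central fiber has multiplicity $m$ and log canonical threshold $\frac1m$. A fixed point of $g$ with eigenvalues $\zeta^{a_1},\dots,\zeta^{a_n}$, where $0<a_j<m$, gives a quotient singularity of type $\frac1m(a_1,\dots,a_n,1)$. The blow up with these weights extracts a divisor of multiplicity $1$ in the fiber, whose log discrepancy with respect to $(X,\Delta+\frac1mX_0)$ is the age $\sum a_j/m$. By \eqref{c-age}, these divisors all have the same log discrepancy, although they lie over different singular points.

Log canonical thresholds satisfy the ascending chain condition \cite{HMX14}, and they are unchanged when a valuation is rescaled. Minimal log discrepancies depend on the normalization of the valuation, and for a fibration the defects of \eqref{d-defect} measure the difference. The results above constrain these defects only when the generic fiber is smooth and the boundary is ample. We do not know whether $c=\frac n2$ in \eqref{c-age} in every dimension.

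\end{document}
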